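\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sym}{Sym}
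\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cchar}{char}

\title{Secant varieties of sufficiently ample embeddings of surfaces have determinantal ideals\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective surface over an algebraically closed field, either smooth or with singularities of type $A$, and fix an integer $r$. We prove that for sufficiently ample line bundles $A$ and $B$ the ideal of the $r$-th secant variety of $X$, embedded by $A\otimes B$, is generated by the $(r+1)\times(r+1)$ minors of the multiplication table of sections of $A$ and $B$. Any prescribed number of steps of its resolution are linear. If $X$ is smooth and the characteristic is positive, we also show that the secant variety is projectively normal. This proves the conjecture of Sidman and Smith for these surfaces. It was known for smooth surfaces in characteristic zero by the work of Agostini and Park. The proof has two parts. The first shows that the minors of the generic Hankel matrix in two variables form a Gr\"obner basis of a prime ideal. The second derives the equations and syzygies of secant varieties of a projective variety of any dimension from a condition on its completed local rings.
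\end{abstract}

{\footnotesize
\noindent\textbf{keywords}: secant varieties, cactus varieties, sufficiently ample line bundles, determinantal equations, Hankel matrices, Gr\"obner bases\par}

\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed and its characteristic is arbitrary. Other bases appear in Appendix~\ref{sec_appendix}.

\subsection{Secant varieties and catalecticant minors}

Let $X$ be a projective variety embedded in $\PP(H^0(X,L)^*)$ by a very ample line bundle $L$. Its $r$-th secant variety is
\[
\sigma_r(X)=\overline{\bigcup\{\langle x_1,\dots,x_r\rangle \mid x_i\in X\}}.
\]
A splitting $L=A\otimes B$ and bases $(a_i)$ of $H^0(X,A)$ and $(b_j)$ of $H^0(X,B)$ give the \emph{catalecticant matrix} of linear forms $M_{A,B}=(a_ib_j)$. It has rank at most one on $X$, so its $(r+1)\times(r+1)$ minors vanish on $\sigma_r(X)$.

These minors vanish on the span of every finite subscheme of $X$ of degree $r$. The closure of the union of such spans is the \emph{cactus variety}. Buczy\'nska, Buczy\'nski and Farnik \cite{BBF} proved, in every characteristic, that for a sufficiently ample $L$ and a suitable splitting the cactus variety is exactly the zero set of the minors. In \cite[\S6]{BBF} they ask what can be said about the scheme and the ideal defined by the minors, and whether an arbitrary splitting into sufficiently ample factors can be used. We answer both questions for smooth surfaces and for surfaces with singularities of type~$A$.

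\subsection{Secant varieties of a sufficiently ample surface}

We use the following form of Green's definition \cite{Green}.

\begin{defin}
A property holds for \emph{sufficiently ample} line bundles on a projective scheme $X$ if there is a line bundle $L_0$ such that it holds for $L_0\otimes N$ whenever $N$ is nef. For a property of pairs we let both members of the pair vary independently in this way.
\end{defin}

A surface has \emph{at most singularities of type $A$} if its completed local ring at each closed point is isomorphic to $\kk[[u,v,y]]/(uv-y^n)$ for some $n\geqslant1$. The smooth points are those with $n=1$. Here is the main theorem.

\begin{thm}\label{thm_main}
Let $X$ be an irreducible projective surface with at most singularities of type $A$. Fix integers $r\geqslant1$ and $k\geqslant0$. For sufficiently ample line bundles $A$ and $B$ put $L=A\otimes B$ and $S=\Sym H^0(X,L)$, and let $I\subset S$ be the homogeneous ideal of $\sigma_r(X)$. Then:
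\begin{enumerate}
\item\label{item_minors} $I$ is generated by the $(r+1)\times(r+1)$ minors of $M_{A,B}$,
\item\label{item_linear} $\Tor_i^S(I,\kk)$ is concentrated in degree $r+1+i$ for all $i\leqslant k$,
\item\label{item_normal} if $X$ is smooth and $\cchar\kk>0$, then the ring $S/I$ is normal.
\end{enumerate}
\end{thm}

In particular, the ideal of minors is prime and does not depend on the splitting. The scheme it defines coincides with both the secant variety and the cactus variety.

Behind Theorem~\ref{thm_main} is a statement about the affine plane which involves no line bundles and holds for all $r$ at once. Take variables $z_w$ for $w\in\NN^2$, and order monomials lexicographically with
\[
z_{00}>z_{01}>z_{02}>\dots>z_{10}>z_{11}>\dots>z_{20}>\cdots .
\]

\begin{thm}\label{thm_hankel}
The $(r+1)\times(r+1)$ minors of the matrix $(z_{u+w})_{u,w\in\NN^2}$ form a Gr\"obner basis of the kernel of
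\[
\kk[z_w\mid w\in\NN^2]\to\kk[c_j,x_j,y_j\mid 1\leqslant j\leqslant r],\qquad
z_{(a,e)}\mapsto\sum_{j=1}^r c_jx_j^ay_j^e .
\]
Their leading monomials are squarefree, and the kernel has a linear resolution.
\end{thm}

The passage from this affine statement to projective surfaces is Theorem~\ref{thm_local_global}, which is valid in every dimension.

\subsection{Conjectures and earlier results}

Eisenbud, Koh and Stillman \cite{EKS} conjectured that secant varieties of curves of high degree have determinantal ideals. Sidman and Smith proved the case $r=1$ for all projective schemes and extended the conjecture to varieties of any dimension \cite[Conj.~1.2]{SS}. In that generality it is false, because the cactus variety may be larger than the secant variety. This happens for some singular curves \cite{BGL}, and for smooth varieties of dimension at least four when $r$ is large \cite{BB}. For high degree Veronese varieties, Buczy\'nski and Keneshlou \cite{BK} identify the scheme defined by the minors away from the $(r-1)$-th cactus variety.

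The results closest to ours concern smooth varieties in characteristic zero. Agostini and Park \cite{AP} proved the conjecture for smooth curves and surfaces, and for secant lines in any dimension. Normality and linearity of syzygies were proved for curves by Ein, Niu and Park \cite{ENP} and for smooth surfaces by Choi, Lacini, Park and Sheridan \cite{CLPS}. Effective versions for small $r$ are in \cite{CP,Lacini}. The proofs for surfaces rest on the cohomology of tautological bundles on Hilbert schemes of points. Thus the new cases of Theorem~\ref{thm_main} are all those in positive characteristic, and the singular surfaces in any characteristic. Our proof of items \ref{item_minors} and \ref{item_linear} does not use Hilbert schemes, and the only vanishing theorems it needs are those of Serre and Fujita.

In one variable, the ideals of Hankel minors were determined by Gruson and Peskine \cite{GP}, and the Gr\"obner basis is due to Conca \cite{Conca}. We do not know an earlier source for the Gr\"obner basis in two variables, even over $\mathbb C$. Our induction is a geometric vertex decomposition in the sense of Knutson, Miller and Yong \cite{KMY}. It uses the relation between tangent cones of secant varieties and tangential projections, exploited by Ciliberto and Russo \cite{CR} and, for syzygies, by Choe and Kwak \cite{CK}. What we add is a class of plane regions, each with a distinguished matrix, that is preserved by all the projections involved. The idea of deducing normality from connectedness of fibres and a property of the Frobenius map comes from the theory of Frobenius splitting \cite{BrK}.

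\subsection{Overview}

Section~\ref{sec_algebras} introduces secant ideals of affine algebras and the property of them that we need. Section~\ref{sec_strips} proves this property for the plane and for the surfaces $uv=y^n$. In Section~\ref{sec_symmetric} we view each graded piece of a secant ideal as the sections of a sheaf on a symmetric power of $X$, which controls any fixed finite set of degrees. Section~\ref{sec_secants} shows that finitely many degrees suffice and completes the proof of Theorem~\ref{thm_main}. Section~\ref{sec_future} lists what remains open, and Appendix~\ref{sec_appendix} discusses other bases.

\section{Secant ideals of algebras}\label{sec_algebras}

\subsection{Hankel minors and linear resolutions}

Let $U$ be a reduced scheme of finite type over $\kk$ with a line bundle $L$, and let $V\subset H^0(U,L)$ be a subspace, possibly of infinite dimension. We write $[f]\in\Sym V$ for the variable given by $f\in V$, and we regard elements of $\Sym V$ as functions on $V^*$. An \emph{evaluation} is a functional $f\mapsto c(f(x))$, where $x\in U$ is a closed point and $c$ is a linear form on the fibre of $L$ at $x$. For $s\geqslant1$ define
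\[
I_s(V)=\{F\in\Sym V\mid F\text{ vanishes on every sum of $s-1$ evaluations}\},
\]
and put $I_0(V)=\Sym V$. These homogeneous ideals form a decreasing sequence, and $I_1(V)$ is generated by $V$. The ideal of $\sigma_r(X)$ is $I_{r+1}(H^0(X,L))$. For a subspace $V'\subset V$ we have $I_s(V')=I_s(V)\cap\Sym V'$.

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a \emph{composition} of $d$, that is, a sequence of positive integers with sum $d$. Define
\begin{align*}
\ev_\mu\colon\Sym^dV&\to H^0(U^\ell,L^{\mu_1}\boxtimes\dots\boxtimes L^{\mu_\ell}),\\
[f_1]\cdots[f_d]&\mapsto\sum_\gamma f_1(x_{\gamma(1)})\cdots f_d(x_{\gamma(d)}),
\end{align*}
where $\gamma$ runs through the maps $\{1,\dots,d\}\to\{1,\dots,\ell\}$ that take each value $j$ exactly $\mu_j$ times. Expanding the value of $F$ at a sum of evaluations as a polynomial in their coefficients $c$, we get
\begin{equation}\label{equ_kernel}
I_s(V)_d=\bigcap_{\mu\text{ with fewer than $s$ parts}}\ker\ev_\mu .
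\end{equation}

For a graded $\Sym V$-module $M$ we abbreviate $\Tor_i^{\Sym V}(M,\kk)$ to $\Tor_i(M)$. Its part of degree $d$ is the homology of the Koszul complex at the term $\bigwedge^iV\otimes M_{d-i}$. We call $M$ \emph{$s$-linear} if $\Tor_i(M)_d=0$ whenever $d\ne s+i$.

Now let $R$ be a reduced finitely generated $\kk$-algebra and take $U=\Spec R$ and $V=R$. A \emph{Hankel minor} of size $s$ is a determinant $\det([f_ig_j])_{1\leqslant i,j\leqslant s}$ with $f_i,g_j\in R$. It belongs to $I_s(R)$, since the matrix has rank at most one at each evaluation.

\begin{defin}
The algebra $R$ is \emph{good} if for each $s\geqslant1$ the ideal $I_s(R)$ is $s$-linear and is generated by the Hankel minors of size $s$. A reduced scheme of finite type over $\kk$ is \emph{locally good} if its completed local ring at each closed point is isomorphic, as a $\kk$-algebra, to the completion of a good algebra at a maximal ideal.
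\end{defin}

\subsection{Disjoint unions}

\begin{lemma}\label{lem_product}
If $R$ and $R'$ are good, then so is $R\times R'$.
\end{lemma}

\begin{proof}
Write $S=\Sym R$ and $I_a=I_a(R)$, and use primes for $R'$. Then $\Sym(R\times R')=S\otimes S'$. Choose a graded complement $N_a$ of $I_{a+1}$ in $I_a$. Since $I_a$ is zero in degrees below $a$, we have $I_a=\bigoplus_{i\geqslant a}N_i$. Distributing $s-1$ evaluations between the two factors gives
\[
I_s(R\times R')=\bigcap_{a+b=s-1}(I_{a+1}\otimes S'+S\otimes I'_{b+1})
=\bigoplus_{i+j\geqslant s}N_i\otimes N'_j=\sum_{a+b=s}I_a\otimes I'_b .
\]
The product of a Hankel minor of $R$ and one of $R'$ is a block diagonal Hankel minor of $R\times R'$. Hence the last ideal is generated by Hankel minors of size $s$.

The same ideal has a filtration with quotients $(I_a/I_{a+1})\otimes I'_{s-a}$ for $0\leqslant a<s$, and $I_s\otimes S'$. The exact sequence $\Tor_i(I_a)\to\Tor_i(I_a/I_{a+1})\to\Tor_{i-1}(I_{a+1})$ shows that $I_a/I_{a+1}$ is $a$-linear. By the K\"unneth formula every quotient of the filtration is $s$-linear, and therefore so is the ideal.
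\end{proof}

\section{Combinatorial part: convex strips}\label{sec_strips}

\subsection{Strips and their matrices}

Order $\ZZ^2$ lexicographically: $(a,e)\prec(a',e')$ if $a<a'$, or if $a=a'$ and $e<e'$.

\begin{defin}
For $v\in\ZZ^2$, $m\geqslant0$ and integers $\delta_1\leqslant\dots\leqslant\delta_m$, the \emph{strip} with \emph{corner} $v$ and \emph{slopes} $\delta_i$ is
\[
C(v;\delta_1,\dots,\delta_m)=v+\{(a,e)\in\ZZ^2\mid 0\leqslant a\leqslant m,\ e\geqslant\delta_1+\dots+\delta_a\}.
\]
\end{defin}

A strip $C$ is a union of $m+1$ vertical rays, and the corner is its smallest point. Let $V_C\subset\kk[x^{\pm1},y^{\pm1}]$ be the span of the monomials $x^ay^e$ with $(a,e)\in C$. We write
\[
z_{(a,e)}=[x^ay^e],\qquad S_C=\Sym V_C=\kk[z_w\mid w\in C],\qquad I_s(C)=I_s(V_C).
\]
Giving $z_w$ the degree $(1,w)$ defines a $\ZZ^3$-grading of $S_C$ with finite dimensional pieces. The ideals $I_s(C)$ are homogeneous for it.

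We split $C$ by dealing out its slopes alternately:
\[
A_C=C(v;\delta_1,\delta_3,\dots),\qquad B_C=C(0;\delta_2,\delta_4,\dots).
\]
The sum of any $a$ of the slopes is at least $\delta_1+\dots+\delta_a$, so $A_C+B_C\subset C$. Define the matrix
\[
H_C=(z_{u+w})_{u\in A_C,\ w\in B_C},
\]
with rows and columns ordered by $\prec$. Its top left entry is $z_v$, and its $s\times s$ minors lie in $I_s(C)$.

The \emph{neighbours} of the corner are $v'=v+(0,1)$ and $v''=v+(1,\delta_1)$. If $m=0$, then $v''$ does not exist and is to be omitted from all that follows.

\begin{lemma}\label{lem_strips}
Let $C$ be a strip with corner $v$. The following sets are strips.
\begin{enumerate}
\item\label{item_deletion} The set $C'=C\setminus\{v\}$. Its matrix is $H_C$ without the first row.
\item\label{item_link} The set $C''=C\setminus\{v,v',v''\}$. Its matrix is $H_C$ without the first row and the first column.
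\item\label{item_tail} The set $C_{\succeq w}=\{u\in C\mid u\succeq w\}$, for any $w\in C$. Its matrix is a submatrix of $H_C$ or of the transpose of $H_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C'=C(v+(0,1);\delta_1-1,\delta_2,\dots,\delta_m)$, so $A_{C'}=A_C\setminus\{v\}$ and $B_{C'}=B_C$. Next,
\[
C''=C(v+(0,2);\delta_1-1,\delta_2-1,\delta_3,\dots,\delta_m).
\]
The slopes are still non-decreasing, and
\[
A_{C''}=(A_C\setminus\{v\})+(0,1),\qquad B_{C''}=(B_C\setminus\{0\})-(0,1).
\]
This proves \ref{item_deletion} and \ref{item_link}. Removing the first ray of $C$ leaves the strip $C^+=C(v'';\delta_2,\dots,\delta_m)$. Here $A_{C^+}=B_C+v''$, while $B_{C^+}+v''$ is $A_C$ without its first ray. Thus $H_{C^+}$ is the transpose of a submatrix of $H_C$. Finally, $C_{\succeq w}$ is reached from $C$ by removing the first ray finitely many times and then the corner finitely many times.
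\end{proof}

Geometrically, $C'$ describes the projection from a smooth point of a toric surface, and $C''$ describes the projection from the tangent plane at that point.

\subsection{Leading monomials}

Order the monomials of $S_C$ lexicographically, with $z_u>z_w$ when $u\prec w$. Let $\init(F)$ be the largest monomial of $F$. It is divisible by the largest variable that occurs in $F$. The minor of $H_C$ with rows $u_1\prec\dots\prec u_s$ and columns $w_1\prec\dots\prec w_s$ has the leading monomial
\[
z_{u_1+w_1}\cdots z_{u_s+w_s},
\]
because $z_{u_1+w_1}$ is larger than all its other entries, and so on inductively. We call this squarefree product a \emph{diagonal monomial} of size $s$.

\begin{lemma}\label{lem_limit}
Let $s\geqslant1$, and let $F\in I_s(C)$ have degree $d$ in the corner variable $z_v$. Regard the coefficient $F_d$ of $z_v^d$ as a polynomial in $z_{v'},z_{v''}$ over $S_{C''}$. Then all its coefficients lie in $I_{s-1}(C'')$.
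\end{lemma}

\begin{proof}
For $s=1$ there is nothing to show. Translating $C$ does not change the set of evaluations, so assume $v=0$. For non-zero $t,\xi,\eta$ consider the evaluation with
\begin{equation}\label{equ_substitution}
c=t^{-1},\qquad x=t\xi\,(t\eta)^{-\delta_1},\qquad y=t\eta .
\end{equation}
The value of $z_{(a,e)}$ on it is $t^{-1}(t\xi)^a(t\eta)^{e-a\delta_1}$. Both $a$ and $e-a\delta_1$ are non-negative on $C$. Their sum is $0$ at $v$, it is $1$ at $v'$ and $v''$, and it is at least $2$ on $C''$. Add to this evaluation any sum $q=(q_w)$ of $s-2$ evaluations. The result has coordinates
\[
z_v=t^{-1}+q_v,\quad z_{v'}=\eta+q_{v'},\quad z_{v''}=\xi+q_{v''},\quad z_w=q_w+O(t)\ \text{ for }w\in C''.
\]
Therefore the value of $F$ on it is a Laurent polynomial in $t$ of the form
\begin{equation}\label{equ_leading}
t^{-d}\,F_d\bigl(\eta+q_{v'},\ \xi+q_{v''},\ (q_w)_{w\in C''}\bigr)+\text{higher powers of }t .
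\end{equation}
This vanishes for all $t,\xi,\eta$. Hence each coefficient of $F_d$ vanishes at $q$.
\end{proof}

\begin{thm}\label{thm_groebner}
For every strip $C$ and every $s\geqslant0$ the initial ideal $M_s(C)$ of $I_s(C)$ is generated by the diagonal monomials of size $s$. The $s\times s$ minors of $H_C$ generate $I_s(C)$.
\end{thm}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\geqslant1$ and $0\ne F\in I_s(C)$. Then $F$ is not constant. By Lemma~\ref{lem_strips}\ref{item_tail} we may shrink $C$ so that the largest variable of $F$ is the corner variable $z_v$. In the notation of Lemma~\ref{lem_limit} we have $d\geqslant1$ and $\init(F)=z_v^d\init(F_d)$. The monomial $\init(F_d)$ is divisible by the leading monomial of one of the coefficients of $F_d$, and this coefficient lies in $I_{s-1}(C'')$. By induction $\init(F_d)$ is divisible by a diagonal monomial of $H_{C''}$ of size $s-1$. By Lemma~\ref{lem_strips}\ref{item_link}, its product with $z_v$ is a diagonal monomial of $H_C$ of size $s$. This proves the first claim. The second follows by the division algorithm, which terminates because the $\ZZ^3$-graded pieces of $S_C$ have finite dimension.
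\end{proof}

We record three properties of these initial ideals, for $s\geqslant1$ and $w\in C$:
\begin{align}
M_s(C)\cap S_{C_{\succeq w}}&=M_s(C_{\succeq w}),\label{equ_elimination}\\
M_s(C)&=z_vM_{s-1}(C'')S_C+M_s(C')S_C,\label{equ_decomposition}\\
M_s(C')S_C&\subset M_{s-1}(C'')S_C.\label{equ_inclusion}
\end{align}
The first holds since $\init(F)\in S_{C_{\succeq w}}$ implies $F\in S_{C_{\succeq w}}$. In the second, the right side is contained in the left by Lemma~\ref{lem_strips}. Conversely, a monomial of $M_s(C)$ lies in the first summand if it involves $z_v$, by the proof above, and otherwise it lies in the second by \eqref{equ_elimination}. For the third, drop the first factor of a diagonal monomial of $H_{C'}$. What is left avoids the first row and the first column of $H_C$.

\subsection{Syzygies}

\begin{prop}\label{prop_linear}
For every strip $C$ and every $s\geqslant0$, the ideals $M_s(C)$ and $I_s(C)$ are $s$-linear.
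\end{prop}

\begin{proof}
The Koszul complex of a monomial ideal is graded by monomials $z^\alpha$. Its part of degree $\alpha$ depends only on which divisors of $z^\alpha$ lie in the ideal. In particular, extending the ideal to a larger polynomial ring does not change $\Tor$ in the old degrees. In the degrees that involve a new variable, $\Tor$ of the extended ideal is zero, by flatness.

We show that $\Tor_i(M_s(C))_\alpha=0$ if $|\alpha|\ne s+i$, by induction on the total degree $|\alpha|$, for all $C$, $s$ and $i$ together. The cases $s=0$ and $\alpha=0$ are clear. Otherwise, by \eqref{equ_elimination} we may assume that the corner variable $z_v$ divides $z^\alpha$. Write $z^\alpha=z_vz^\beta$, $M'=M_s(C')S_C$ and $M''=M_{s-1}(C'')S_C$. By \eqref{equ_inclusion} we have $z_vM''\cap M'=z_vM'$, so \eqref{equ_decomposition} gives an exact sequence
\[
0\to z_vM'\to z_vM''\oplus M'\to M_s(C)\to0 .
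\]
Hence the following is exact:
\[
\Tor_i(M'')_\beta\oplus\Tor_i(M')_\alpha\to\Tor_i(M_s(C))_\alpha\to\Tor_{i-1}(M')_\beta .
\]
The two terms of degree $\beta$ vanish by induction, as $|\beta|\ne s+i-1$. The term $\Tor_i(M')_\alpha$ vanishes because $M'$ is extended from a ring without $z_v$. Thus $M_s(C)$ is $s$-linear.

Each $\ZZ^3$-graded piece of the Koszul complex of $I_s(C)$ has finite dimension. The monomial order filters it, and the associated graded complex is the corresponding piece for $M_s(C)$. So $I_s(C)$ is $s$-linear too.
\end{proof}

Secant ideals and Koszul homology commute with increasing unions of the spaces $V$. This lets us pass from strips to rings.

\begin{proof}[Proof of Theorem~\ref{thm_hankel}]
The kernel in question is $I_{r+1}(\kk[x,y])$. The set $\NN^2$ is the union of the strips $\{0,\dots,2N\}\times\NN$, for which $A_C=B_C=\{0,\dots,N\}\times\NN$. Apply Theorem~\ref{thm_groebner} and Proposition~\ref{prop_linear}.
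\end{proof}

\begin{cor}\label{cor_good}
The algebra $R=\kk[u,v,y]/(uv-y^n)$ is good for every $n\geqslant1$.
\end{cor}

\begin{proof}
Setting $u=x$ and $v=x^{-1}y^n$ identifies $R$ with the span of the monomials $x^ay^e$ with $e\geqslant\max(0,-na)$. The torus is dense in $\Spec R$, so it defines the same secant ideals. Let $C_N$ be the set of these exponents with $|a|\leqslant N$. It is a strip with $N$ slopes equal to $-n$, followed by $N$ slopes equal to $0$. For $C=C_{2N}$ we get $A_C=C_N+(-N,Nn)$ and $B_C=C_N-(-N,Nn)$. So the minors of $H_C$ are Hankel minors of $R$. Apply Theorem~\ref{thm_groebner} and Proposition~\ref{prop_linear}, and let $N$ grow.
\end{proof}

\subsection{Frobenius powers}

The next lemma is needed only for normality. Let $T_r=\kk[c_j,x_j^{\pm1},y_j^{\pm1}\mid 1\leqslant j\leqslant r]$, and let $\varepsilon_r\colon S_C\to T_r$ send $z_{(a,e)}$ to $\sum_jc_jx_j^ay_j^e$. The kernel of $\varepsilon_r$ is $I_{r+1}(C)$.

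\begin{lemma}\label{lem_roots}
Suppose $\cchar\kk=p>0$. If $f\in T_r$ and $f^p\in\varepsilon_r(S_C)$, then $f\in\varepsilon_r(S_C)$.
\end{lemma}

\begin{proof}
By division we may write $f^p=\varepsilon_r(F)$, where no monomial of $F$ lies in $M_{r+1}(C)$. It is enough to show that any such $F$ is a $p$-th power in $S_C$. We use induction on $r$, and then on the number of monomials of $F$. The claim is clear if $F$ is constant, which is always so for $r=0$.

Otherwise shrink $C$ so that the largest variable of $F$ is $z_v$, and let $z_v^dF_d$ be the top term in $z_v$. By \eqref{equ_decomposition}, the coefficients of $F_d$ in $S_{C''}$ have no monomials in $M_r(C'')$. So $\varepsilon_{r-1}$ kills no non-zero coefficient. Substitute \eqref{equ_substitution} for $(c_r,x_r,y_r)$ in $\varepsilon_r(F)$, after translating $v$ to $0$. We obtain \eqref{equ_leading} with $q_w=\varepsilon_{r-1}(z_w)$. This expression is a $p$-th power, and its displayed term is non-zero. Hence $p$ divides $d$, and the coefficient of $t^{-d}$ is a $p$-th power in $T_{r-1}[\xi,\eta]$.

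Use $\eta+q_{v'}$ and $\xi+q_{v''}$ as the variables of this polynomial ring. We see that $F_d$ is a polynomial in $z_{v'}^p$ and $z_{v''}^p$, and that $\varepsilon_{r-1}$ maps its coefficients to $p$-th powers. By induction on $r$ these coefficients are $p$-th powers. Thus $z_v^dF_d$ is a $p$-th power. Subtract it from $F$ and apply the second induction.
\end{proof}

\section{Symmetric powers and sufficiently ample line bundles}\label{sec_symmetric}

\subsection{Secant ideals as sheaves}

Let $X$ be a reduced quasiprojective scheme, let $d\geqslant1$, and let $X^{(d)}=X^d/\mathfrak S_d$. Given a line bundle $L$, each finite subset of $X$ lies in an affine open set $W$ on which $L$ is trivial. The corresponding affine sets $W^{(d)}$ cover $X^{(d)}$. It follows that $L^{\boxtimes d}$ descends to a line bundle $L_{(d)}$ on $X^{(d)}$.

For a composition $\mu$ of $d$ with $\ell$ parts, let $\cP_\mu$ be the push forward of the structure sheaf under the finite map
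\[
X^\ell\to X^{(d)},\qquad (x_1,\dots,x_\ell)\mapsto\mu_1x_1+\dots+\mu_\ell x_\ell .
\]
Write $\cP$ for $\cP_{(1,\dots,1)}$. If $W$ is affine and $V_W=H^0(W,L)$, then the sections of $\cP\otimes L_{(d)}$ over $W^{(d)}$ are $V_W^{\otimes d}$.

For a vector space $V$, in any characteristic,
\[
\textstyle\bigwedge^iV\otimes\Sym^{d-i}V=V^{\otimes d}\Big/\Bigl(\sum_\tau\ker(1-\tau)+\sum_{\tau'}\im(1-\tau')\Bigr),
\]
where $\tau$ runs through the transpositions of the first $i$ factors and $\tau'$ through those of the last $d-i$ factors. Define a quotient $\cK_i$ of $\cP$ by the same formula. The Koszul differential is induced by a signed sum of permutations, and $\ev_\mu$ by a sum of restrictions to diagonals. Both are linear over $\cO_{X^{(d)}}$. So, following \eqref{equ_kernel}, we can define coherent sheaves
\[
\cK_{i,s}=\ker\Bigl(\cK_i\to\bigoplus_\mu\cP_{(1^i,\mu)}\big/\textstyle\sum_\tau\ker(1-\tau)\Bigr),
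\]
where $\mu$ runs through the compositions of $d-i$ with fewer than $s$ parts. They form a complex $\cK_{\bullet,s}$, whose homology we denote by $\cH_{i,s,d}$. We also put $\cQ_{s,d}=\cK_{0,s}/\cK_{0,s+1}$. Taking sections over an affine set is exact, so
\begin{equation}\label{equ_sections}
\begin{aligned}
H^0(W^{(d)},\cK_{i,s}\otimes L_{(d)})&=\textstyle\bigwedge^iV_W\otimes I_s(V_W)_{d-i},\\
H^0(W^{(d)},\cH_{i,s,d}\otimes L_{(d)})&=\Tor_i(I_s(V_W))_d,\\
H^0(W^{(d)},\cQ_{s,d}\otimes L_{(d)})&=\bigl(I_s(V_W)/I_{s+1}(V_W)\bigr)_d .
\end{aligned}
\end{equation}

For $d=s$ there is also the map of sheaves on $X^{(s)}$
\begin{equation}\label{equ_det}
\cP\otimes\cP\to\cK_{0,s},\qquad f\otimes g\mapsto\text{the class of }\ f\cdot\sum_{\pi\in\mathfrak S_s}\operatorname{sgn}(\pi)\,\pi(g).
\end{equation}
It sends $(f_1\otimes\dots\otimes f_s)\otimes(g_1\otimes\dots\otimes g_s)$ to $\det([f_ig_j])$. Let $\cC_s$ be its cokernel.

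\begin{prop}\label{prop_local}
If $X$ is locally good, then $\cC_s=0$ for all $s\geqslant1$, and $\cH_{i,s,d}=0$ whenever $d\ne s+i$. The ring of every affine open subset of $X$ is good.
\end{prop}

\begin{proof}
By \eqref{equ_sections}, for an affine scheme these vanishings are equivalent to its ring being good. So the second claim follows from the first.

Take a closed point $\zeta=\sum m_jx_j$ of $X^{(d)}$, with distinct $x_j$. The completion of $\cP_\mu$ at $\zeta$ is the product of the completed tensor products
\[
\widehat\cO_{X,y_1}\widehat\otimes\cdots\widehat\otimes\,\widehat\cO_{X,y_\ell}
\quad\text{over all $(y_1,\dots,y_\ell)$ with }\textstyle\sum\mu_ty_t=\zeta .
\]
Completion is exact, so $\widehat\cO_{X^{(d)},\zeta}$ is the ring of invariants in $\widehat\cP_\zeta$. It follows that the completions of all the sheaves and maps above depend only on the numbers $m_j$ and the algebras $\widehat\cO_{X,x_j}$.

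Choose good algebras $R_j$ with points $x_j'\in\Spec R_j$ having the same completed local rings as the $x_j$. Then $\prod R_j$ is good by Lemma~\ref{lem_product}. For its spectrum the sheaves in question vanish, in particular at $\sum m_jx_j'$. Hence for $X$ they vanish at $\zeta$.
\end{proof}

\subsection{Fujita vanishing in a fixed degree}

Fujita's theorem \cite{Fujita} says the following. If $H$ is ample and $\cF$ is coherent on a projective scheme, then there is an integer $m$ such that $\cF\otimes H^m\otimes N$ has no higher cohomology for any nef line bundle $N$.

Let $X$ be projective. The map $L\mapsto L_{(d)}$ respects tensor products. It preserves ampleness and nefness, because $X^d\to X^{(d)}$ is finite and surjective. So for a fixed coherent sheaf $\cF$ on $X^{(d)}$ and a sufficiently ample $L$ on $X$, the sheaf $\cF\otimes L_{(d)}$ has no higher cohomology. Finitely many conditions of this kind can be imposed at once. We do so without comment.

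\begin{lemma}\label{lem_fixed_degree}
Let $X$ be reduced and projective, and fix $s,d\geqslant1$. For a sufficiently ample $L$ the equalities \eqref{equ_sections} also hold with $W=X$, and $\cQ_{s,d}\otimes L_{(d)}$ has no higher cohomology.
\end{lemma}

\begin{proof}
The global sections of $\cP_\mu\otimes L_{(d)}$ are $H^0(X^\ell,L^{\mu_1}\boxtimes\dots\boxtimes L^{\mu_\ell})$. Our sheaves arise from the $\cP_\mu$ by taking finitely many direct sums, kernels, images and cokernels. By Fujita vanishing, the functor $H^0(X^{(d)},-\otimes L_{(d)})$ keeps exact the finitely many short exact sequences involved. The same theorem gives the last claim.
\end{proof}

\begin{lemma}\label{lem_minors}
Let $X$ be projective and locally good, and fix $s\geqslant1$. For sufficiently ample $A$ and $B$, the $s\times s$ minors of $M_{A,B}$ span $I_s(H^0(X,A\otimes B))_s$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal embedding of $X^{(s)}$ in $X^{(s)}\times X^{(s)}$. By Proposition~\ref{prop_local}, the map \eqref{equ_det} gives a surjection $\cP\boxtimes\cP\to\Delta_*\cK_{0,s}$. Twist it by $A_{(s)}\boxtimes B_{(s)}$ and apply Fujita vanishing on the product to its kernel. Together with Lemma~\ref{lem_fixed_degree}, this gives a surjection
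\[
H^0(X,A)^{\otimes s}\otimes H^0(X,B)^{\otimes s}\to I_s(H^0(X,A\otimes B))_s .
\]
It sends decomposable tensors to the determinants $\det([a_ib_j])$.
\end{proof}

\section{Secant varieties}\label{sec_secants}

The positivity required by Lemma~\ref{lem_fixed_degree} depends on $d$. To use the lemma we must bound the relevant degrees independently of $L$. We do this by moving all the graded pieces of $I_s/I_{s+1}$ to the single space $X^{(s)}$.

\subsection{A degree bound independent of the embedding}

Let $X$ be quasiprojective and locally good, fix $s\geqslant1$, and let $\pi\colon X^s\to Y=X^{(s)}$ be the quotient map. For a line bundle $L$ put $L_j=\mathrm{pr}_j^*L$ and
\[
\cT=\bigoplus_{d\geqslant0}\pi_*\Sym^d(L_1\oplus\dots\oplus L_s).
\]
For $W\subset X$ open, evaluating polynomials at a general sum of $s$ evaluations gives a ring homomorphism
\[
\varepsilon\colon\Sym V_W\to\cT(W^{(s)}),\qquad [f]\mapsto\mathrm{pr}_1^*f+\dots+\mathrm{pr}_s^*f .
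\]
Its kernel is $I_{s+1}(V_W)$. By \eqref{equ_kernel}, on $I_s(V_W)_s$ it agrees with $\ev_{(1,\dots,1)}$. So in degree $s$ it defines an $\cO_Y$-linear map $\cK_{0,s}\otimes L_{(s)}\to\cT_s$. Let $\cG$ be the image of this map.

Let $Z\subset X\times Y$ be the reduced image of $(\mathrm{pr}_1,\pi)$. It is finite over $Y$. Let $\cE$ be the push forward to $Y$ of the pullback of $L$ to $Z$. The $s$ maps $(\mathrm{pr}_j,\pi)\colon X^s\to Z$ give a map $\cE\to\cT_1$, which makes $\cT$ a module over $\Sym\cE$. Define
\[
\cM=\Sym\cE\cdot\cG\subset\cT .
\]
This is a finitely generated graded $\Sym\cE$-module.

Suppose $W$ is affine and $L|_W$ is trivial. Over $W^{(s)}$ the scheme $Z$ is closed in $W\times W^{(s)}$, so there $\cE$ is generated by $V_W$. Moreover, $I_s(V_W)$ is generated in degree $s$, by Proposition~\ref{prop_local}. Since $\cG$ is an $\cO_Y$-module, it follows that
\begin{equation}\label{equ_M}
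\cM(W^{(s)})=\varepsilon(I_s(V_W))\simeq I_s(V_W)/I_{s+1}(V_W).
\end{equation}

\begin{lemma}\label{lem_cech}
For all $d\geqslant s$ and $j\geqslant0$ we have $H^j(Y,\cM_d)\simeq H^j(X^{(d)},\cQ_{s,d}\otimes L_{(d)})$.
\end{lemma}

\begin{proof}
Choose finitely many affine open sets $W_\alpha$ trivialising $L$, such that the $W_\alpha^{(d)}$ cover $X^{(d)}$. As $d\geqslant s$, the $W_\alpha^{(s)}$ cover $Y$. Symmetric powers commute with intersections of open sets. By \eqref{equ_sections} and \eqref{equ_M}, the \v Cech complexes of the two sheaves for these two affine covers are the same.
\end{proof}

We also need the standard argument of Castelnuovo--Mumford regularity, for a line bundle that is only globally generated.

\begin{lemma}\label{lem_regularity}
Let $P$ be a projective scheme with a line bundle $\cO(1)$ and a surjection $V\otimes\cO_P\to\cO(1)$, where $\dim V<\infty$. Let $\cF$ be coherent, with $H^j(\cF(m-j))=0$ for all $j>0$. Put $N_d=H^0(\cF(d))$. Then
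\[
\textstyle\bigwedge^{i+1}V\otimes N_{d-1}\to\bigwedge^iV\otimes N_d\to\bigwedge^{i-1}V\otimes N_{d+1}
\]
is exact for all $i\geqslant0$ and $d>m$.
\end{lemma}

\begin{proof}
The Koszul complex of $V\otimes\cO(-1)\to\cO$ is finite and locally split exact, so it stays exact after tensoring with $\cF$. It resolves $\cF(m+1-j)$ by the sheaves $\bigwedge^{t+1}V\otimes\cF(m-j-t)$, $t\geqslant0$. For $j>0$ the $t$-th of them has no $H^{j+t}$, so $H^j(\cF(m+1-j))=0$. Thus the hypothesis persists when $m$ increases. The kernel of $\bigwedge^iV\otimes\cF(d)\to\bigwedge^{i-1}V\otimes\cF(d+1)$ is resolved by the sheaves $\bigwedge^{i+1+t}V\otimes\cF(d-1-t)$. For $d>m$ and $t>0$ the $t$-th of them has no $H^t$. Hence every section of this kernel lifts to the term with $t=0$.
\end{proof}

\begin{prop}\label{prop_bound}
Let $X$ be projective and locally good, and fix $s\geqslant1$. There is an integer $m$ such that for a sufficiently ample $L$, with $V=H^0(X,L)$ and $Q=I_s(V)/I_{s+1}(V)$:
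\begin{enumerate}
\item\label{item_sections} $\varepsilon$ maps $Q_d$ isomorphically onto $H^0(Y,\cM_d)$ for every $d$,
\item\label{item_bound} $\Tor_i(Q)_d=0$ for all $i\geqslant0$ and $d>m+i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho\colon P=\Proj_Y\Sym\cE\to Y$, and let $\cF$ be the coherent sheaf on $P$ associated with $\cM$. By Serre's theorems there is $d_0\geqslant s$ with
\begin{equation}\label{equ_serre}
\rho_*\cF(d)=\cM_d\quad\text{and}\quad R^j\rho_*\cF(d)=0\qquad\text{for all }d\geqslant d_0,\ j>0 .
\end{equation}
Locally on $Y$, a trivialisation of $L$ identifies the pair $(\cE,\cM)$ with the pair attached to $\cO_X$. The conditions \eqref{equ_serre} are local on $Y$, so the number $d_0$ chosen for $\cO_X$ works for every $L$. For the same reason $\dim P$ does not depend on $L$. Set $m=d_0+\dim P$.

For a sufficiently ample $L$ the map $V\otimes\cO_Y\to\cE$ is surjective. Indeed, the fibres of $Z\to Y$ are subschemes of $X$ of degree at most some fixed $n$. Let $H$ be very ample. By Fujita vanishing $L\otimes H^{-n}$ is $0$-regular with respect to $H$, and hence globally generated. The sections of $H^n$ surject onto any subscheme of degree at most $n$, and therefore so do the sections of $L$. Now apply Nakayama's lemma. Thus $V$ generates $\cO_P(1)$.

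Apply Lemmas~\ref{lem_fixed_degree} and~\ref{lem_cech} in the finitely many degrees $s\leqslant d\leqslant m$. In these degrees $\cM_d$ has no higher cohomology and $\dim H^0(Y,\cM_d)=\dim Q_d$. By \eqref{equ_M}, the map $\varepsilon$ embeds $Q$ in $\bigoplus_dH^0(Y,\cM_d)$ as a $\Sym V$-submodule. So \ref{item_sections} holds for $d\leqslant m$, both sides being zero for $d<s$.

By \eqref{equ_serre} we get $H^j(P,\cF(m-j))=0$ for $1\leqslant j\leqslant\dim P$, and thus for all $j>0$. So Lemma~\ref{lem_regularity} applies, with $N_d=H^0(Y,\cM_d)$ for $d\geqslant d_0$. Its case $i=0$ says that $N_d=V\cdot N_{d-1}$ for $d>m$. Since $Q_m=N_m$, this proves \ref{item_sections} in all degrees. The lemma for arbitrary $i$ then gives \ref{item_bound}.
\end{proof}

\subsection{Equations and syzygies}

\begin{thm}\label{thm_local_global}
Let $X$ be a locally good projective scheme of any dimension, and fix $r\geqslant1$ and $k\geqslant0$. Then for sufficiently ample $A$ and $B$ the conclusions \ref{item_minors} and \ref{item_linear} of Theorem~\ref{thm_main} hold.
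\end{thm}

\begin{proof}
If $A$ and $B$ are sufficiently ample, then so is $L=A\otimes B$. Put $V=H^0(X,L)$, so that $I=I_{r+1}(V)$. Let $m$ be the largest of the integers given by Proposition~\ref{prop_bound} for $s=1,\dots,r$. The ring $S/I$ has a filtration whose quotients are $\kk$ and the modules $I_s(V)/I_{s+1}(V)$ for these $s$. Therefore
\[
\Tor_i(I)_d=\Tor_{i+1}(S/I)_d=0\qquad\text{for }d>m+i+1 .
\]
For $i\leqslant k$ only the degrees $1\leqslant d\leqslant m+k+1$ remain, and this range does not depend on $L$. In these degrees Lemma~\ref{lem_fixed_degree} gives
\[
\Tor_i(I)_d=H^0(X^{(d)},\cH_{i,r+1,d}\otimes L_{(d)}).
\]
By Proposition~\ref{prop_local} this is zero unless $d=r+1+i$, which proves \ref{item_linear}. In particular, $I$ is generated in degree $r+1$. Now \ref{item_minors} follows from Lemma~\ref{lem_minors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\ref{item_minors} and \ref{item_linear}]
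The surface $X$ is locally good by Corollary~\ref{cor_good}, so Theorem~\ref{thm_local_global} applies.
\end{proof}

\subsection{Projective normality}

In this subsection $\cchar\kk=p>0$ and $X$ is a smooth irreducible projective surface.

\begin{lemma}\label{lem_local_roots}
For any $s\geqslant1$ and any $L$, a local section $f$ of $\cT$ with $f^p\in\cM$ lies in $\cM$.
\end{lemma}

\begin{proof}
The claim is local on $Y$, so assume $L$ is trivial. Then $\cT=\cP[c_1,\dots,c_s]$. By \eqref{equ_M}, raising to the $p$-th power defines a map of coherent sheaves
\[
\cT_d/\cM_d\to\mathrm{Fr}_*(\cT_{pd}/\cM_{pd}),
\]
where $\mathrm{Fr}$ is the absolute Frobenius of $Y$. We must show that it is injective. As $\mathrm{Fr}$ is finite, $\mathrm{Fr}_*$ commutes with completion, so we may check this after completing at a point $\sum m_jx_j$.

The completion of $\cM$ is generated from that of $\cG$ by multiplication with the elements $\sum_tc_t\,\mathrm{pr}_t^*g$, for $g\in\prod_j\widehat\cO_{X,x_j}$. As in Proposition~\ref{prop_local}, it depends only on the $m_j$ and on the completed local rings. So it is enough to treat the affine plane. There $f^p\in\varepsilon(I_s(\kk[x,y]))$, and Lemma~\ref{lem_roots}, applied to a wide enough strip in $\NN^2$, gives $f=\varepsilon(F)$ with $F\in\Sym\kk[x,y]$. Since $f^p$ vanishes for $c_s=0$, so does $f$. This means that $F\in I_s(\kk[x,y])$.
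\end{proof}

Let $E_r$ be the ring of functions on the total space of $L_1^*\oplus\dots\oplus L_r^*$ over $X^r$, with $E_0=\kk$. It is a normal domain. For $s=r$ it equals $H^0(Y,\cT)$, and $\varepsilon$ identifies $S/I_{r+1}(V)$ with a subring $D_r\subset E_r$.

\begin{lemma}\label{lem_global_roots}
Fix $r$. For a sufficiently ample $L$, if $f\in E_r$ and $f^p\in D_r$, then $f\in D_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Since $H^0(X,\cO_X)=\kk$, restriction to the zero section of $L_r^*$ is a homomorphism $E_r\to E_{r-1}$, and it maps $D_r$ onto $D_{r-1}$. By induction the image of $f$ lies in $D_{r-1}$. After subtracting an element of $D_r$ we may assume that this image is zero. Then $f^p\in\varepsilon(I_r(V))$ is a section of $\cM$, for $s=r$. By Lemma~\ref{lem_local_roots} so is $f$. By Proposition~\ref{prop_bound}\ref{item_sections} we conclude that $f\in D_r$.
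\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\ref{item_normal}]
We first show that the normalisation of $\sigma_r(X)$ is bijective. As in the proof of Proposition~\ref{prop_bound}, we may assume that every subscheme of $X$ of degree at most $2r$ imposes independent conditions on $V$. The Hilbert scheme of subschemes $\Gamma\subset X$ of degree $r$ is smooth and irreducible in every characteristic \cite{Fogarty}. The spans $\langle\Gamma\rangle$ form a projective bundle $\mathbb B$ over it, which maps onto $\sigma_r(X)$.

For schemes of degree at most $r$ we have $\langle\Gamma\rangle\cap\langle\Gamma'\rangle=\langle\Gamma\cap\Gamma'\rangle$. So for a point of $\sigma_r(X)$ there is a smallest such scheme $\Gamma_0$ whose span contains it, and the fibre of $\mathbb B$ over the point is the set of all $\Gamma\supset\Gamma_0$ of degree $r$. This set is connected. Indeed, it is the image of the projective scheme of chains $\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma$ in which each step raises the degree by one. Given $\Gamma_i$, choosing $\Gamma_{i+1}$ amounts to choosing a point $x\in X$ and a hyperplane in the fibre of the ideal sheaf of $\Gamma_i$ at $x$. So the space of chains is built by proper surjections with connected fibres.

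As $\mathbb B$ is normal, it maps onto the normalisation of $\sigma_r(X)$. The fibres of the normalisation are thus finite and connected, so they are single points. Let $\overline D$ be the normalisation of the ring $D_r$. Then $\Spec\overline D\to\Spec D_r$ is bijective on closed points away from the vertex of the cone. Over the vertex there is also just one point, as $\overline D$ is non-negatively graded with $\overline D_0=\kk$. So this finite map is a universal homeomorphism.

In characteristic $p$, a power of the Frobenius factors through any finite universal homeomorphism \cite[Prop.~6.6]{Kollar}. Hence for some $e$ the $p^e$-th power of each $f\in\overline D$ lies in $D_r$. Since $E_r$ is normal, $\overline D\subset E_r$. Applying Lemma~\ref{lem_global_roots} $e$ times we get $f\in D_r$. Thus $S/I\simeq D_r$ is normal.
\end{proof}

\section{Future projects}\label{sec_future}

\subsection{Other singularities}

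By Theorem~\ref{thm_local_global}, each new good algebra yields new cases of the conjecture of Sidman and Smith. The natural next candidates are the du Val singularities of types $D$ and $E$. They are not toric, and our argument does not cover them. We also have not proved normality when $X$ is singular, since we used the smoothness of the Hilbert scheme.

\subsection{Effective bounds}

Theorem~\ref{thm_main} is not effective, because of Fujita vanishing and of the number $d_0$ in \eqref{equ_serre}. The latter is a local invariant, and the Gr\"obner basis may help to compute it.

\subsection{Block Hankel matrices}

One can replace each variable $z_w$ of Theorem~\ref{thm_hankel} by a generic matrix. This corresponds to the product of a surface with two linearly embedded projective spaces. Removing a single variable then no longer removes a whole row, so an analogue of Lemma~\ref{lem_strips} would have to allow ladder shaped matrices with several rank conditions.

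\appendix
\section{Appendix: other base rings and fields}\label{sec_appendix}

\begin{cor}
For any commutative ring $\Lambda$ in place of $\kk$, the minors in Theorem~\ref{thm_hankel} generate the kernel of the displayed map, and the quotient is a free $\Lambda$-module. If $\Lambda$ is a domain, they generate a prime ideal.
\end{cor}

\begin{proof}
The leading coefficients of the minors are $1$. So the monomials divisible by no diagonal monomial of size $r+1$ span the quotient by the minors, over any ring. By Theorem~\ref{thm_hankel} their images in $\ZZ[c_j,x_j,y_j]$ are linearly independent over every field. In each $\ZZ^3$-degree they therefore form a basis of a direct summand, and so they stay independent over $\Lambda$.
\end{proof}

Finally, let $X$ be a projective surface over an arbitrary field $K$, whose extension $\overline X$ to the algebraic closure satisfies the assumptions of Theorem~\ref{thm_main}. The line bundle $L_0$ on $\overline X$ may be replaced by a high power of an ample line bundle defined over $K$. So sufficiently ample line bundles on $X$ are sufficiently ample on $\overline X$. The matrix $M_{A,B}$, the ideal of its minors and the $\Tor$ groups of this ideal commute with the field extension. Hence the minors define a geometrically integral subscheme over $K$ whose extension is $\sigma_r(\overline X)$, and item~\ref{item_linear} holds for their ideal. Item~\ref{item_normal} holds as well, because normality descends along field extensions.

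\begin{thebibliography}{CLPS25}

\bibitem[AP25]{AP} D.~Agostini and J.~Park. Determinantal ideals of secant varieties. arXiv:2510.01895, 2025.

\bibitem[BB14]{BB} W.~Buczy\'nska and J.~Buczy\'nski. Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes. \emph{J. Algebraic Geom.} 23, 2014.

\bibitem[BBF24]{BBF} W.~Buczy\'nska, J.~Buczy\'nski and {\L}.~Farnik. Cactus varieties of sufficiently ample embeddings of projective schemes have determinantal equations. arXiv:2412.00709, 2024.

\bibitem[BGL13]{BGL} J.~Buczy\'nski, A.~Ginensky and J.~M.~Landsberg. Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture. \emph{J. Lond. Math. Soc.} 88, 2013.

\bibitem[BK05]{BrK} M.~Brion and S.~Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[BK24]{BK} J.~Buczy\'nski and H.~Keneshlou. Cactus scheme, catalecticant minors, and scheme theoretic equations. arXiv:2410.21908, 2024.

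\bibitem[CK22]{CK} J.~Choe and S.~Kwak. A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture. \emph{Adv. Math.} 406, 2022.

\bibitem[CLPS25]{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan. Singularities and syzygies of secant varieties of smooth projective varieties. arXiv:2502.19703, 2025.

\bibitem[Con98]{Conca} A.~Conca. Straightening law and powers of determinantal ideals of Hankel matrices. \emph{Adv. Math.} 138, 1998.

\bibitem[CP26]{CP} D.~Choi and J.~Park. Effective results on projective normality of the first and second secant varieties. arXiv:2606.30002, 2026.

\bibitem[CR06]{CR} C.~Ciliberto and F.~Russo. Varieties with minimal secant degree and linear systems of maximal dimension on surfaces. \emph{Adv. Math.} 200, 2006.

\bibitem[EKS88]{EKS} D.~Eisenbud, J.~Koh and M.~Stillman. Determinantal equations for curves of high degree. \emph{Amer. J. Math.} 110, 1988.

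\bibitem[ENP20]{ENP} L.~Ein, W.~Niu and J.~Park. Singularities and syzygies of secant varieties of nonsingular projective curves. \emph{Invent. Math.} 222, 2020.

\bibitem[Fog68]{Fogarty} J.~Fogarty. Algebraic families on an algebraic surface. \emph{Amer. J. Math.} 90, 1968.

\bibitem[Fuj83]{Fujita} T.~Fujita. Vanishing theorems for semipositive line bundles. In \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016. Springer, 1983.

\bibitem[GP82]{GP} L.~Gruson and C.~Peskine. Courbes de l'espace projectif: vari\'et\'es de s\'ecantes. In \emph{Enumerative geometry and classical algebraic geometry}, Progr. Math. 24. Birkh\"auser, 1982.

\bibitem[Gre84]{Green} M.~Green. Koszul cohomology and the geometry of projective varieties.~II. \emph{J. Differential Geom.} 20, 1984.

\bibitem[KMY09]{KMY} A.~Knutson, E.~Miller and A.~Yong. Gr\"obner geometry of vertex decompositions and of flagged tableaux. \emph{J. Reine Angew. Math.} 630, 2009.

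\bibitem[Kol97]{Kollar} J.~Koll\'ar. Quotient spaces modulo algebraic groups. \emph{Ann. of Math.} 145, 1997.

\bibitem[Lac26]{Lacini} J.~Lacini. Effective syzygies of secant varieties. arXiv:2610.10880, 2026.

\bibitem[SS11]{SS} J.~Sidman and G.~G.~Smith. Linear determinantal equations for all projective schemes. \emph{Algebra Number Theory} 5, 2011.

\end{thebibliography}
\end{document}
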